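\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathbb H}
\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\cala}{\mathcal A}
\newcommand{\pmf}{\mathcal M_\infty}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

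\title{Virtual centers and boundedness of shell components for transcendental functions of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shell component is a region of parameters in which a free asymptotic value is attracted to a cycle of non-constant multiplier. Fagella and Keen described the boundaries of these components and made two conjectures about them. We prove the first: the virtual center is the only boundary parameter at which the free asymptotic value can be a prepole. The second predicts that, when infinity is not an asymptotic value, components of period $p\geq2$ have a finite virtual center and are bounded. We prove that the virtual center is always realized by a meromorphic map with a virtual cycle of period exactly $p$, with no assumption on the order of growth or on the tracts. We prove boundedness for slices that are regular at infinity, including the standard slices of maps with two asymptotic values. Finally, we show that a finite virtual center does not imply compactness, by exhibiting a component of period two, in a slice parametrized by a Riemann surface, along which the maps degenerate.
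\end{abstract}

\section{Introduction}

Consider a holomorphic family $\{f_\la\}_{\la\in\Lambda}$ of transcendental entire or meromorphic maps with $N<\infty$ finite singular values. Suppose that $N-1$ attracting or parabolic cycles, which we call the \emph{constrained cycles}, keep their periods and multipliers throughout the family, and that the parameter records the position of an asymptotic value $v$. This is, in outline, a \emph{dynamically natural slice} in the sense of Fagella and Keen \cite{FK}. A \emph{shell component} $\Omega$ is a component of the set where $v$ is attracted to a cycle whose multiplier $\rho$ is not constant.

By the main theorem of \cite{FK}, a simply connected shell component has a locally connected boundary with a unique \emph{virtual center}, the limit point of the parameters for which $\rho\to0$. If the virtual center lies in $\Lambda$, it is a \emph{virtual cycle parameter}, which means that $v$ is a prepole. If the period is one, or the maps are entire, it lies at infinity. Write $\pmf$ for the class of finite type maps that do not have infinity as an asymptotic value. Two conjectures were left open.
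\begin{itemize}
\item \cite[Conjecture 6.17]{FK} The virtual center is the only virtual cycle parameter on $\partial\Omega$.
\item \cite[Conjecture 6.19]{FK} For maps in $\pmf$, simply connected shell components of period $p\geq2$ are bounded.
\end{itemize}
In the introduction of \cite{FK} the second conjecture is identified with the statement that the virtual center is finite. It is known for $\la\tan z$, by Keen and Kotus \cite{KK}, and for $\la\tan^p z^q$, by Chen and Keen \cite{CK}.

Some care is needed, because an affine conjugation depending on $\la$ can move any parameter to infinity (see Example \ref{ex:norm}). One must therefore either work modulo affine conjugacy or restrict the normalization. We call a slice \emph{anchored} if there are two distinct points of $\C$, independent of $\la$, which every $f_\la$ maps into constrained cycles. For example, $\la\tanh^2z$ is anchored by $0$ and $\pi i$. Our first result shows that the virtual center is finite in complete generality.

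\begin{thmA}
Let $\Omega$ be a shell component of period $p\geq2$ in a dynamically natural slice of maps in $\pmf$. There is $\varepsilon>0$ with the following properties.
\begin{enumerate}[\rm(a)]
\item After affine conjugations, the maps $f_\la$ with $\la\in\Omega$ and $|\rho(\la)|\leq\varepsilon$ form a relatively compact family. Every limit is a map in $\pmf$ with $N$ distinct finite singular values.
\item Every limit as $\rho\to0$ has a virtual cycle of period exactly $p$; that is, $v$ is a prepole of order $p-1$.
\item If the slice is anchored, then $\{\la\in\Omega:|\rho(\la)|\leq\varepsilon\}$ is bounded. In particular the virtual center is finite.
\end{enumerate}
\end{thmA}

The next theorem proves the first conjecture. Here infinity is allowed to be an asymptotic value.

\begin{thmB}
Let $\Omega$ be a simply connected shell component of period $p$ in a dynamically natural slice $\Lambda$. A point of $\partial\Omega\cap\Lambda$ is a virtual cycle parameter if and only if it is the virtual center of $\Omega$. No internal ray lands at such a point as $|\rho|\to1$. At every other point of $\partial\Omega\cap\Lambda$ the map has an indifferent cycle whose period divides $p$.
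\end{thmB}

The closest earlier result is the Accessibility Theorem of Astorg, Benini and Fagella \cite[Theorem B]{ABF}, by which every virtual cycle parameter is the virtual center of \emph{some} component. Theorem B concerns a \emph{given} component, and excludes every other way for it to reach such a parameter. For maps in $\pmf$, its first assertion is attributed to \cite{FK} in \cite[Theorem A]{CK} and in \cite[Theorem 3]{CJK26}. In \cite{FK} it is the conjecture above, and we know of no earlier proof.

We call a slice \emph{regular at infinity} if $\infty$ is not a singular value of $f_\la$ and the family extends holomorphically to $\la=\infty$ in the following way. The limit is transcendental, the $N-1$ singular values other than $v$ have distinct finite limits, these limits and $\infty$ are the singular values of the limit map, and the constrained cycles persist as distinct cycles.

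\begin{thmC}
In a dynamically natural slice which is regular at infinity, every simply connected shell component of period $p\geq2$ is bounded.
\end{thmC}

This applies to the slices of maps with two asymptotic values and an attracting fixed point studied in \cite{FK,CJK,ABF26}, and to a large class of maps with three singular values (Examples \ref{ex:two} and \ref{ex:three}). Our last result shows that compactness can nevertheless fail at the other end of the multiplier scale.

\begin{thmD}
There is a family of maps in $\pmf$, parametrized by a Riemann surface, with two finite singular values: a critical value of period three and a free asymptotic value. It has a simply connected shell component of period two which is not relatively compact modulo affine conjugacy. The degeneration occurs along a curve on which $\rho\to-1$.
\end{thmD}

We do not claim that this Riemann surface is planar, as the definition in \cite{FK} requires. Thus one case of the boundedness conjecture remains undecided. In an anchored planar slice that is not regular at infinity, we prove that the virtual center is finite, but we do not exclude that an internal ray tends to infinity as $|\rho|\to1$.

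Section \ref{sec:prelim} collects the results from \cite{FK} and the distortion estimates that we use. Section \ref{sec:dyn} takes place in the dynamical plane and proves Theorem A. Section \ref{sec:par} follows a cycle along a path in parameter space and proves Theorems B and C. Section \ref{sec:ex} contains the examples and the proof of Theorem D. An extension lemma is proved in the Appendix.

\section{Preliminaries and Setup}\label{sec:prelim}

\subsection{Slices and shell components}

We use the following parts of \cite[Definition 4.5]{FK}. The slice $\Lambda$ is the complement of a discrete subset of $\C$. The finite singular values are pairwise distinct holomorphic functions $s_1,\dots,s_{N-1},v$. The asymptotic value $v$ is an affine function of $\la$ and is not a critical value. There are $N-1$ constrained cycles. Each of them attracts a singular value, so whenever $v$ is not attracted to one of them, each attracts exactly one of the $s_i$. For the standard relations between singular orbits and non-repelling cycles see \cite{Ber}.

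\begin{theorem}[Fagella--Keen]\label{thm:FK}
Let $\Omega$ be a shell component of period $p$, and let $\cala$ be the basin of the cycle attracting $v$.
\begin{enumerate}[\rm(a)]
\item The components $A_1\ni v,A_2,\dots,A_p$ of the immediate basin are simply connected. The map $f_\la:A_j\to A_{j+1}$ is conformal for $j<p$, and $f_\la:A_p\to A_1\setminus\{v\}$ is a universal covering.
\item The multiplier $\rho:\Omega\to\D^*$ is a covering. Any two maps in $\Omega$ are conjugate by a quasiconformal map which is conformal almost everywhere outside $\cala$. These conjugacies can be chosen continuously along paths.
\item If $\Omega$ is simply connected, there is a conformal map $\varphi$ from the left half-plane onto $\Omega$ with $\rho(\varphi(w))=e^w$. It extends continuously to the closures in $\chat$, and $\varphi(\infty)$ is the virtual center.
\item A virtual center in $\Lambda$ is a virtual cycle parameter. At a point of $\partial\Omega\cap\Lambda$ which is not a virtual cycle parameter, there is an indifferent cycle of period dividing $p$.
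\end{enumerate}
\end{theorem}

These are Theorem A, Theorems 6.4, 6.10 and 6.13, Corollary 6.6 and Proposition 6.8 of \cite{FK}, together with the surgery in the proof of Theorem 6.4. The \emph{internal rays} are the images under $\varphi$ of horizontal half-lines.

The next lemma says that slices are locally natural families. It is a variant of the characterization of such families in \cite{ABF}.

\begin{lemma}[Local triviality]\label{lem:nat}
Let $f_\la$ be a holomorphic family of transcendental maps near $\la^*$. Let $S_\la\subset\chat$ be a finite set which moves holomorphically and contains all singular values of $f_\la$. Then, near $\la^*$, we have $f_\la=\phi_\la\circ f_{\la^*}\circ\psi_\la^{-1}$, where $\phi_\la,\psi_\la$ are holomorphic motions of $\chat$ with $\phi_\la(S_{\la^*})=S_\la$ and $\psi_\la(\infty)=\infty$.
\end{lemma}

\begin{proof}
Write $f=f_{\la^*}$ and $S=S_{\la^*}$. After adding a point we may assume that $f^{-1}(S)$ is infinite. Extend the motion of $S$ to a motion $\phi_\la$ of $\chat$. Fix $z_0\notin f^{-1}(S)$ and solve $f_\la(z_0(\la))=\phi_\la(f(z_0))$ on a small disk about $\la^*$.

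Given a path $\gamma$ from $z_0$ to $z$ in $\C\setminus f^{-1}(S)$, lift $\phi_\la\circ f\circ\gamma$ by the covering $f_\la$, starting at $z_0(\la)$. The endpoint $\psi_\la(z)$ solves $f_\la(\psi_\la(z))=\phi_\la(f(z))$ and is holomorphic on the same disk. Solutions of this equation are locally unique, so $\psi_\la(z)$ is independent of $\gamma$ and injective in $z$. By path lifting, its image is $\C\setminus f_\la^{-1}(S_\la)$. The $\la$-lemma extends $\psi_\la$ to $\chat$. The extension fixes $\infty$, the only accumulation point of $f^{-1}(S)$.
\end{proof}

In particular, tracts and the inverse branches defined on them can be followed continuously along any path ending at $\la^*$, up to and including its endpoint.

\subsection{Distortion estimates}

We write $B(a,r)$ for a Euclidean disk and $\H=\{\Re\tau>0\}$. If $\Gamma$ is univalent on $\H$ and $r\leq\Re\tau$, Koebe's theorems give
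\begin{equation}\label{eq:koebe}
\Gamma(B(\tau,r))\supset B\big(\Gamma(\tau),r|\Gamma'(\tau)|/4\big),\qquad |\Gamma''(\tau)/\Gamma'(\tau)|\leq M/\Re\tau,
\end{equation}
with an absolute constant $M$. We shall also use that the hyperbolic distance in $\H$ from $1$ to $\tau$ is $O(\log|\tau|)$ when $\Re\tau\geq2$.

For a quasiconformal map $h$ let $K_h(z)\geq1$ be its pointwise dilatation. Integrals are taken with respect to area, and $\|\cdot\|$ is the operator norm. If $\Theta$ is Lipschitz, a change of variables gives
\begin{equation}\label{eq:energy}
\int_{h(U)}\|D(\Theta\circ h^{-1})\|^2\leq\int_U\|D\Theta\|^2K_h,
\end{equation}
with equality for $\Theta=\mathrm{Id}$. So an upper bound for $\int_UK_h$ on a fixed annulus $U$ gives a lower bound for the modulus of $h(U)$.

We need two facts about a simply connected plane domain $G$ with a marked point $v$. Any path in $G$ starting at $v$ is the track of $v$ under a compactly supported isotopy. By Alexander's trick, any compactly supported homeomorphism of $G$ that fixes $v$ is isotopic to the identity through such homeomorphisms.

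\section{Dynamical plane. Proof of Theorem A.}\label{sec:dyn}

Fix a map $f\in\pmf$ in a shell component of period $p\geq2$. A map with only one finite singular value is of the form $v+e^{az+b}$, so $f$ has a constrained cycle. Fix two distinct points $z',z''$, each of which lies in the basin of a constrained cycle or is mapped into such a cycle.

By a \emph{deformation} we mean a meromorphic map $g=H\circ f\circ H^{-1}$, where $H$ is quasiconformal, fixes $z',z'',\infty$, and is conformal almost everywhere outside $\cala$. We write $v_g=H(v)$, and $\rho_g$ for the multiplier of the cycle attracting it. All constants in this section are independent of $g$.

\begin{proposition}[Compactness near the virtual center]\label{prop:compact}
There are $\varepsilon>0$ and $K\geq1$ such that every deformation with $|\rho_g|\leq\varepsilon$ has the form $\phi\circ f\circ\psi^{-1}$, where $\phi$ and $\psi$ are $K$-quasiconformal and fix $z',z'',\infty$, and $\phi(v)=v_g$. For any limit of deformations with $\rho_g\to0$, the limit of $v_g$ is a prepole of order $p-1$.
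\end{proposition}

The dilatation of $H$ is unbounded as $\rho_g\to0$. We shall replace $H$ by an isotopic map whose dilatation is bounded \emph{on average}. To do so we lift repeatedly, as in Thurston's algorithm \cite{DH}, and repair each lift near $v$. The cost of the repairs is controlled by an area estimate, an idea familiar from parabolic surgery \cite{Hai}.

\subsection{The geometry of the basin}

Let $E$ consist of $\infty$ and the closure of the forward orbits of $z',z'',s_1,\dots,s_{N-1}$. Put $Q=E\cup\{v\}$ and $A_{p+1}=A_1$. For a Jordan domain $U$ with $v\in U\Subset A_1$, set $U_{p+1}=U$ and
\[
U_j=\{z\in A_j: f^{p+1-j}(z)\in U\},\qquad 1\leq j\leq p.
\]
The set $U_p$ is a tract, and its closure in $\chat$ is a closed Jordan disk meeting $\partial A_p$ only at $x_p=\infty$. Since $\infty$ is not an asymptotic value, the preimage of a small disk about $\infty$ consists of bounded disks about poles. Hence the inverse branch $A_p\to A_{p-1}$ extends continuously to $\ov{U_p}$ and sends $\infty$ to a pole $x_{p-1}$.

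Finite prepoles are not singular values, so we can continue. Each $\ov{U_j}$ is a closed Jordan disk which meets $\partial A_j$ only at a prepole $x_j$ of order $p-j$. The point $x_j$ does not depend on $U$, and $\ov{U_j}$ shrinks to $x_j$ when $U$ shrinks to $v$.

Let $D\ni v$ be a hyperbolic disk in $A_1$ centered at the periodic point. By the Schwarz lemma $\ov D\subset D_1$, and the closure of the orbit of $v$ lies in $D\cup D_2\cup\dots\cup D_p$. Fix a Jordan domain $W\supset\ov{D_1}$ whose closure avoids $E,\ov{D_2},\dots,\ov{D_p}$. Write $B_r=B(x_1,r)$ and fix $R$ with $B_{2R}\subset W\setminus\ov D$. Define
\[
Y=(\ov{D_1}\setminus D)\cup\ov{B_R},\qquad \ell(z)=\log\big(2+\big|\log|z-x_1|\big|\big),\qquad\omega=|\nabla\ell|^2.
\]
The weight $\omega$ is integrable over $\C$ and tends to infinity at $x_1$. For a Borel set $U\subset\C$ put
\[
\gamma_m(U)=\sup_{y\in Y}\ \sum_{z\in U,\ f^m(z)=y}\frac{\omega(z)}{|(f^m)'(z)|^2},\qquad\gamma(U)=\sum_{m\geq1}\gamma_m(U).
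\]

\begin{lemma}[Poincar\'e series]\label{lem:poincare}
We have $\gamma(\C)<\infty$, and $\gamma(B_r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many disks $O$, each meeting $\cala$, such that a slightly larger concentric disk avoids the postsingular set and $x_2,\dots,x_p$. Every branch $\iota$ of $f^{-m}$, $m\geq1$, is univalent on the larger disk and omits $x_1$. By Koebe's theorem $|\iota'|$ and $|\iota-x_1|$, and hence $\omega(\iota)|\iota'|^2$, vary by a uniformly bounded factor on $O$.

Choose a disk $O'\subset O\cap\cala$ that is disjoint from all its forward images. The sets $\iota(O')$ are pairwise disjoint, so
\[
\sum_\iota\sup_O\ \omega(\iota)|\iota'|^2\leq C\sum_\iota\int_{\iota(O')}\omega\leq C\int_\C\omega<\infty.
\]
Each fixed set $\iota(O)$ avoids $B_r$ for small $r$, which gives the second assertion.
\end{proof}

We now make several choices, in the order listed.
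\begin{enumerate}[(i)]
\item Choose $r<R/2$ such that $\omega\geq1$ on $B_{2r}$ and $5\gamma(B_{2r})\leq1/4$.

\item Choose an arc $\beta\subset D_1\cup\{x_1\}$ from $v$ to $x_1$ that meets $\ov D$ in a subarc. Let $X$ be a thin smooth Jordan neighborhood of $\ov D\cup\beta$. We take it so that two disjoint smooth crosscuts near $x_1$ cut off pieces $T\subset T'$ with
\[
x_1\in T,\qquad\ov{T'}\subset B_r,\qquad\ov{X\setminus T}\subset D_1.
\]
Put $Z=\ov X\cup\ov{B_{2r}}$. Then $Z\subset W$ and $Z\setminus D\subset Y$.

\item Choose a diffeomorphism $\chi:\ov X\to\ov\D$, conformal near $\ov D$, with $\chi(v)=0$ and $\chi(D)\subset B(0,e^{-2\pi})$. Fix $s>0$ with $B(0,2s)\subset\chi(D)$, and put $L=2\sup\|D\chi^{-1}\|$. Let $C_0$ be the constant, depending only on $s$, that appears in \eqref{eq:u} below.

\item Choose $\delta>0$ with $L^2C_0\delta^2\leq1$. By squeezing $\chi(T)$ toward a point of the unit circle, we obtain a diffeomorphism $\chi_\delta:\ov X\to\ov\D$ that equals $\chi$ off $T'$ and satisfies $\|D\chi_\delta\|\leq\delta$ on $T$.

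\item Let $\sigma$ be a radial bi-Lipschitz homeomorphism about $x_1$, equal to the identity off $B_{2r}$, with $\|D\sigma\|\leq2$. We take it to contract $B_r$ so strongly that $\|D(\sigma\circ\chi_\delta^{-1})\|\leq L$ on $\D$.

\item Choose $r_1<1$ with $\ov{B_{r_1}}\subset X$ and $L^2C_0\gamma(B_{r_1})\leq1/4$. Let $r_2<r_1$ be the radius at which $\ell$ exceeds its value on $\partial B_{r_1}$ by one.
\end{enumerate}
Finally let $U^\eta=\chi^{-1}(B(0,\eta))$, where $\eta<s$ is any number so small that $U_1^\eta\subset B_{r_2}$. No constant below depends on $\eta$.

In the plane of $g$, identify $H(A_1)$ conformally with $\D$ so that $v_g=0$. Put $\Delta_1=\ov{B(0,1/2)}$ and $\Delta_{j+1}=g^j(\Delta_1)$. The map $g^p:\D\to\D^*$ is a universal covering. If $a$ is its fixed point, comparing hyperbolic metrics gives
\[
|\rho_g|=\frac{2|a|\log(1/|a|)}{1-|a|^2}.
\]
Thus $a\to0$ as $\rho_g\to0$. Harnack's inequality for $-\log|g^p|$ now gives $\varepsilon(\eta)>0$ such that
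\begin{equation}\label{eq:deep}
\Delta_{p+1}\subset B(0,\eta/2)\qquad\text{whenever }|\rho_g|\leq\varepsilon(\eta).
\end{equation}
We assume this from now on.

\subsection{Lifting and repairing}

\begin{definition}[Admissible map]
A quasiconformal map $h:\chat\to\chat$ is \emph{admissible} if
\begin{enumerate}[(1)]
\item $h$ is conformal on $D,D_2,\dots,D_p$;
\item $h^{-1}(\Delta_j)\subset U_j^\eta$ for $2\leq j\leq p+1$;
\item there is an isotopy $h_t$ from $H$ to $h$, relative to $Q$, with $h_t^{-1}(\Delta_j)\subset A_j$ for $2\leq j\leq p+1$.
\end{enumerate}
\end{definition}

There is an admissible map which equals $H$ outside $\cala$. To construct it, modify $H$ on a compact subset of $A_1$ so that it equals $\chi$ near $\ov D$, in the coordinate on $H(A_1)$ chosen above. This can be done by an isotopy fixing $v$. Then lift the isotopy successively to $A_p,\dots,A_2$. On $A_j$ the change is confined to a set whose closure meets $\partial A_j$ only at $x_j$, so the result is quasiconformal. Condition (2) follows from \eqref{eq:deep}.

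Let $h$ be admissible. Since $Q$ contains the singular values, the isotopy in (3) lifts to an isotopy $\wt h_t$ with $g\circ\wt h_t=h_t\circ f$ and $\wt h_0=H$. This isotopy is relative to $E$, but not to $v$. By continuity, $\wt h_t^{-1}(\Delta_j)\subset A_j$ for $1\leq j\leq p$. So $\wt h=\wt h_1$ is conformal on $D_1,\dots,D_p$ and satisfies
\begin{equation}\label{eq:lift}
K_{\wt h}=K_h\circ f,\qquad\wt h^{-1}(\Delta_j)\subset U_j^\eta\quad(1\leq j\leq p).
\end{equation}

\begin{lemma}[Repairing a lift]\label{lem:repair}
There is an admissible map $h'$, equal to $\wt h$ outside $Z$, such that
\[
\int_{Z\setminus D}K_{h'}\leq C+5\int_{B_{2r}}K_{\wt h}\,\omega+L^2C_0\int_{B_{r_1}}K_{\wt h}\,\omega.
\]
\end{lemma}

\begin{proof}
Let $V=\wt h(X)$ and $u_0=\chi_\delta\circ\wt h^{-1}:\ov V\to\ov\D$. By \eqref{eq:lift}, $v_g\in\Delta_1\subset\wt h(B_{r_2})\subset V$. Since $\wt h$ is conformal on $X\setminus T$, inequality \eqref{eq:energy} gives
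\[
\int_V\|Du_0\|^2\leq C+\delta^2\int_{B_{2r}}K_{\wt h}\,\omega.
\]

We next bound the hyperbolic distance $d_V(\wt h(v),v_g)$. Fix $y_0\in\beta\cap B_{r_2}$ with $y_0\neq x_1$. The part of $\beta$ from $v$ to $y_0$ lies in $X\cap D_1$, where $\wt h$ is conformal. Hence $d_V(\wt h(v),\wt h(y_0))\leq C$.

The points $\wt h(y_0)$ and $v_g$ both lie in the continuum $\wt h(\ov{B_{r_2}})$. By \eqref{eq:energy} with $\Theta=\ell$, the capacity of this continuum in $V$ is at most $\int_{B_{r_1}}K_{\wt h}\,\omega$. By Gr\"otzsch's theorem, the hyperbolic diameter of a continuum in $V$ is at most an absolute constant times one plus its capacity.

Let $\zeta:V\to\D$ be a Riemann map with $\zeta(v_g)=0$. Lemma \ref{lem:ext} now gives a quasiconformal map $u:\ov V\to\ov\D$ which equals $u_0$ on $\partial V$, equals a rotation of $\zeta$ where $|\zeta|\leq e^{-2\pi}$, and satisfies
\begin{equation}\label{eq:u}
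\int_V\|Du\|^2\leq C+C_0\Big(\delta^2\int_{B_{2r}}K_{\wt h}\,\omega+\int_{B_{r_1}}K_{\wt h}\,\omega\Big).
\end{equation}
Here $C_0$ depends only on $s$. Define
\[
(h')^{-1}=\sigma\circ\chi_\delta^{-1}\circ u\ \text{ on }V,\qquad(h')^{-1}=\sigma\circ\wt h^{-1}\ \text{ off }V.
\]
Then $h'$ is quasiconformal, equals $\wt h$ off $Z$, and sends $v$ to $v_g$. By \eqref{eq:energy} and (v),
\[
\int_ZK_{h'}\leq4\int_{B_{2r}}K_{\wt h}+L^2\int_V\|Du\|^2.
\]
Together with \eqref{eq:u} and (iv), this is the required inequality.

It remains to check that $h'$ is admissible. Condition (1) holds on $D$ by (iii), and on $D_2,\dots,D_p$ because these sets avoid $Z$. Condition (2) for $j\leq p$ follows from \eqref{eq:lift}. Since $\Delta_1\subset V$, the Schwarz lemma and \eqref{eq:deep} give $|\zeta|<\eta$ on $\Delta_{p+1}$. This is (2) for $j=p+1$.

For (3), choose a homeomorphism $k$ with compact support in $D_1$ such that $k(v)=\wt h^{-1}(v_g)$ and $k(D)\supset\wt h^{-1}(\Delta_1)$. The path $t\mapsto\wt h_t^{-1}(v_g)$ lies in $A_1$. After reparametrization it is the track of $v$ under an isotopy $k_t$ from the identity to $k$, with compact support in $A_1$. Then $\wt h_t\circ k_t$ is an isotopy of the kind required in (3), from $H$ to $\wt h\circ k$.

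The map $(\wt h\circ k)^{-1}\circ h'$ fixes $v$ and has compact support in $W$, so it is isotopic to the identity through such maps. Along the resulting isotopy from $\wt h\circ k$ to $h'$, the preimages of $\Delta_2,\dots,\Delta_p$ do not move. The preimage of $\Delta_{p+1}$ stays in a compact subset of $W$, and it starts and ends in $D$. Choose an isotopy supported in $W$ that fixes $v$, maps $D$ into itself, and pushes this compact set into $D$. Apply it at the start and undo it at the end. The preimage of $\Delta_{p+1}$ then stays in $D\subset A_1$ throughout.
\end{proof}

\begin{lemma}[Bounded mean dilatation]\label{lem:mean}
There is an admissible map $h$ with
\[
\int_ZK_h+\int_{\C\setminus Z}K_h\,\omega\leq C.
\]
\end{lemma}

\begin{proof}
Start with an admissible map $h^0$ which equals $H$ outside $\cala$. Let $h^{n+1}$ be the repair of the lift $\wt h^n$, and put $e_n=\int_{Z\setminus D}K_{h^n}$.

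Suppose that the orbit $f(z),f^2(z),\dots$ first enters $Z$ at a time $m\leq n$. Then
\[
K_{\wt h^n}(z)=K_{h^{n+1-m}}(f^m(z)),
\]
and this equals $1$ if $f^m(z)\in D$. If the orbit does not enter $Z$ by time $n$, then $K_{\wt h^n}(z)=K_{h^0}(f^{n+1}(z))$, which equals $1$ for almost every $z\notin\cala$. Every orbit in $\cala$ eventually enters $D\subset Z$. Changing variables, we obtain for every Borel set $U$
\begin{equation}\label{eq:rec}
\int_UK_{\wt h^n}\,\omega\leq\int_\C\omega+\epsilon_n+\sum_{m=1}^n\gamma_m(U)\,e_{n+1-m}.
\end{equation}
Here $\epsilon_n$ depends on $g$, but tends to $0$ as $n\to\infty$.

Combining \eqref{eq:rec} with Lemma \ref{lem:repair}, (i) and (vi), we get
\[
e_{n+1}\leq C+C\epsilon_n+\sum_{m=1}^nc_m\,e_{n+1-m},\qquad c_m\geq0,\quad\sum_{m\geq1}c_m\leq\tfrac12.
\]
Hence $e_n$ is bounded and $\limsup e_n\leq2C$, a bound independent of $g$. Now apply \eqref{eq:rec} with $U=\C$, and take $h=h^{n+1}$ with $n$ large.
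\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Let $h$ be given by Lemma \ref{lem:mean}. For each fixed smooth annulus compactly contained in $\C$, the modulus of its image under $h$ is bounded below, independently of $g$.

Let $Q'\subset Q$ consist of the singular values and $\infty,z',z'',f(z'),f(z'')$. Apply the bound to annuli about a finite system of simple closed curves filling $\chat\setminus Q'$. The images of these curves have bounded extremal length, and hence bounded hyperbolic length, in $\chat\setminus H(Q')$. The total length of a filling system is a proper function on Teichm\"uller space \cite{Ker}. So $h$, and therefore $H$, is isotopic relative to $Q'$ to a $K$-quasiconformal map $\phi$, with $K$ independent of $g$. (If $Q'$ has only three points, this is immediate.)

Lifting the isotopy gives a $K$-quasiconformal map $\psi$ with $g\circ\psi=\phi\circ f$. It agrees with $H$ on $f^{-1}(Q')\cup\{\infty\}$. Thus both $\phi$ and $\psi$ fix $z',z'',\infty$, which proves the first assertion.

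Put $v_j=g^{j-1}(v_g)\in\Delta_j$. The point $v_1=\phi(v)$ is bounded. For $2\leq j\leq p-1$, a fixed annulus separates $\ov{D_j}\cup\{z'\}$ from $\{z'',\infty\}$. Its image separates $\{v_j,z'\}$ from $\{z'',\infty\}$ and has modulus bounded below. So $v_j$ is bounded, by Teichm\"uller's module theorem.

As $\rho_g\to0$ we may let $\eta\to0$, and then $h^{-1}(v_p)\in U_p^\eta$ tends to $\infty$. Hence $\{z',z''\}$ is separated from $\{h^{-1}(v_p),\infty\}$ by a round annulus outside $Z$ across which $\ell$ increases by some $l\to\infty$. By \eqref{eq:energy}, the image of this annulus has modulus at least $l^2/C$. Therefore $v_p\to\infty$. In any limit map, $\lim v_1$ is thus a prepole of order exactly $p-1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm:FK}(b), every map in $\Omega$ is affinely conjugate to a deformation of $f$. Parts (a) and (b) follow from Proposition \ref{prop:compact} and the compactness of normalized $K$-quasiconformal maps.

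If the slice is anchored, let $z',z''$ be the anchors. Take conjugacies $H_\la$ from $f$ to $f_\la$ which vary continuously along a path, starting from the identity. The point $H_\la^{-1}(z')$ varies continuously in the countable set of preimages of the constrained cycles of $f$, so it is constant. The same holds for $z''$. Hence $f_\la$ is itself a deformation, and $v(\la)=\phi(v)$ is bounded for $|\rho(\la)|\leq\varepsilon$. Since $v$ is affine in $\la$, part (c) follows.
\end{proof}

\section{Parameter space. Proof of Theorems B and C.}\label{sec:par}

In this section $\la^*$ is either a virtual cycle parameter in $\Lambda$, at which $v$ is a prepole of order $k\geq1$, or the point $\infty$ of a slice that is regular at infinity. In the second case $v(\la^*)=\infty$ and we put $k=0$. Write $f_*=f_{\la^*}$. In both cases Lemma \ref{lem:nat} applies, and each constrained cycle of $f_*$ attracts exactly one of the $s_i$.

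\begin{proposition}[Paths to a virtual cycle parameter]\label{prop:path}
Let $\la(t)$, $0\leq t<1$, be a path in a shell component of period $p$. Suppose that $\la(t)\to\la^*$ and that $\rho(\la(t))$ has a limit $\rho_*$. Then every continuous branch of $\log\rho(\la(t))$ tends to $\infty$. If $k=0$, then $p=1$.
\end{proposition}

We first show that the cycle converges to a virtual cycle which passes some number $m\geq1$ of times through $v$; compare \cite[Theorem A]{ABF}. The main point is that $m=1$. To prove this we show that otherwise the path would have to cross a region where the period is different. Rempe and Schleicher \cite{RS} use hyperbolic components as barriers in a similar spirit, in their combinatorial study of the exponential family.

\subsection{The limit cycle and the return map}

Let $a_j(t)$, $j\bmod p$, be the attracting cycle. An accumulation point of the vector $(a_j(t))_j$ in $\chat^p$ is either a periodic orbit of $f_*$ or consists of prepoles and $\infty$. The accumulation set is therefore countable. It is also connected, so each $a_j(t)$ has a limit $z_j$.

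The limits cannot all be finite. Otherwise they would form a non-repelling cycle of $f_*$. Every singular orbit of $f_*$ ends at $\infty$ or converges to a constrained cycle, so this cycle would be a constrained one. Two cycles would then merge at $\la^*$. The constrained cycle would be parabolic and would acquire a second cycle of petals, for which no singular value is available.

So each $z_j$ is a prepole or $\infty$. If $z_j=\infty$, Lemma \ref{lem:nat} shows that $z_{j+1}$ is an asymptotic value of $f_*$, and that $a_j(t)$ eventually lies in a fixed tract over it. No $s_i$ is a prepole, so $z_{j+1}$ is $v$ or $\infty$.

If $k=0$, all the $z_j$ equal $v=\infty$, and we put $m=p$. If $k\geq1$, the $z_j$ cannot all equal $\infty$. Indeed, in tracts over $\infty$ Koebe's theorem gives the Eremenko--Lyubich estimate $|f_\la'(z)|\geq c|f_\la(z)|\log|f_\la(z)|/|z|$, which would make the cycle repelling. Thus the limit consists of $m\geq1$ blocks
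\[
v,\ f_*(v),\ \dots,\ f_*^{k-1}(v),\ \infty,\ \dots,\ \infty.
\]
In each block, the last point is approached in a tract over $v$, and any other points at $\infty$ are approached in tracts over $\infty$.

Near $v$ we use the coordinate $y=C(z-v(\la))$ if $k\geq1$, and $y=C(1/z-1/v(\la))$ if $k=0$, with $C$ a large constant. Write the points of the cycle near $v$ as $y_i=e^{-\tau_i}$, $i\bmod m$, with $\tau_i$ continuous in $t$. Then $\Re\tau_i\to+\infty$.

Uniformize by $\H$ the tract over $\{|y|<1\}$ through which the cycle reaches $y_{i+1}$, and pull it back along the block. For large $C$, the pullbacks meet no singular value. We obtain univalent maps $\Gamma_i=\Gamma_{i,t}$ on $\H$ such that
\[
y_i=\Gamma_i(\tau_{i+1}),
\]
and such that the relevant iterate of $f_{\la(t)}$ sends $\Gamma_i(\tau)$ to $e^{-\tau}$. By Lemma \ref{lem:nat} these maps converge as $t\to1$. The limits omit $0$, because $v$ is a prepole of order $k$ for $f_*$, or is $\infty$.

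If two of the images $\Gamma_i(\H)$ meet, then their points follow the same itinerary of tracts. The two maps then differ only by a translation in $2\pi i\mathbb Z$, and we adjust the $\tau_i$ so that they are equal. The return map $R=\exp(-\Gamma_i^{-1})$ is thus well defined on the union of the images, and the $y_i$ form a cycle of $R$ of exact period $m$. Its multiplier is
\begin{equation}\label{eq:mult}
\rho=\prod_i\frac{-y_i}{\Gamma_i'(\tau_{i+1})},\qquad\text{so that}\qquad\prod_id_i<1,\quad\text{where }d_i=\frac{|y_i|}{|\Gamma_i'(\tau_{i+1})|}.
\end{equation}
All logarithms and arguments below are continuous in $t$. Integrating \eqref{eq:koebe} from $1$ to $\tau$ gives
\begin{equation}\label{eq:log}
\log\Gamma_i'(\tau)=O(\log|\tau|)\qquad(\Re\tau\geq2).
\end{equation}

\subsection{The cycle passes only once near the asymptotic value}

\begin{lemma}[A single passage]\label{lem:single}
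We have $m=1$.
\end{lemma}

\begin{proof}
Suppose that $m\geq2$, and let $t$ be close to $1$.

\smallskip\noindent\emph{Step 1: the orbit of $v$ follows the cycle.}
There is an index $i=i(t)$ with $d_i\leq1$ and $d_id_{i+1}\leq1$. Otherwise we could pair each factor $d_i\leq1$ with the next one and contradict \eqref{eq:mult}. For this index, \eqref{eq:koebe} gives $0=\Gamma_i(\kappa)$ with $|\kappa-\tau_{i+1}|\leq4d_i$. Put $y_*=e^{-\kappa}=R(0)$. Then
\[
|y_{i+1}-y_*|\leq Cd_i|y_{i+1}|=Cd_id_{i+1}|\Gamma_{i+1}'(\tau_{i+2})|\leq C|\Gamma_{i+1}'(\tau_{i+2})|.
\]
By \eqref{eq:koebe} again, $y_*=\Gamma_{i+1}(\kappa_2)$ for some $\kappa_2$, and we have
\begin{equation}\label{eq:shadow}
\tau_{i+1}=\kappa+O(1),\qquad\tau_{i+2}=\kappa_2+O(1),\qquad|y_i|\leq C|\Gamma_i'(\kappa)|.
\end{equation}
The images of distinct branches are disjoint and open. So the branch $\Gamma$ whose image contains $0$ does not change with $t$, and neither does the branch whose image contains $y_*$. Thus $\kappa$ and $\kappa_2$ are continuous in $t$, and their real parts tend to $+\infty$.

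\smallskip\noindent\emph{Step 2: rescaling.}
Put $\mu=e^{-\kappa}/\Gamma'(\kappa)$. By Koebe's theorem, $\Gamma(\kappa+z)/\Gamma'(\kappa)\to z$ locally uniformly. In the coordinate $z$ defined by $y=\Gamma(\kappa+z)$, the map $R$ therefore converges to $\mu_\infty e^{-z}$ along any sequence on which $\mu\to\mu_\infty\in\C$.

If $\mu_\infty=0$, then $v$ is attracted to a fixed point of $R$, contrary to $m\geq2$. So $|\mu|$ is bounded below. Since $\log\mu=-\kappa+O(\log|\kappa|)$ by \eqref{eq:log}, it follows that $\Re\kappa=O(\log|\kappa|)$. Hence $|\Im\kappa|\sim|\kappa|$, and $\arg\mu$ is unbounded.

We claim that $\mu\to\infty$. If not, the accumulation set of $\mu(t)$ is a nondegenerate continuum. By \eqref{eq:shadow}, for every finite $\mu_\infty$ in this set, the $m$-th iterate of $\mu_\infty e^{-z}$ has a fixed point of multiplier $\rho_*$. But no non-repelling cycle in the exponential family has locally constant multiplier \cite{EL}, so only countably many $\mu_\infty$ have this property. This proves the claim.

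\smallskip\noindent\emph{Step 3: $\kappa_2$ winds around $\kappa$.}
Suppose that $y_*\notin\Gamma(\H)$. Then \eqref{eq:koebe} gives $|\Gamma'(\tau)|/|\Gamma(\tau)-y_*|\leq4/\Re\tau$, and so
\[
\log(-y_*)=\log(\Gamma(\kappa)-y_*)=\log(\Gamma(1)-y_*)+O(\log|\kappa|).
\]
Since $\Gamma(1)-y_*$ has a nonzero limit, this says that $\kappa=O(\log|\kappa|)$, which is false. Hence $y_*=\Gamma(\kappa_2)$. Put $c=\kappa_2-\kappa\neq0$. Since $\mu=\Gamma(\kappa+c)/\Gamma'(\kappa)$ tends to infinity, so does $c$.

Consider the function
\[
\Phi(\tau,\tau')=\log\frac{\Gamma(\tau)-\Gamma(\tau')}{\tau-\tau'},
\]
which is holomorphic on $\H\times\H$. It satisfies $|\partial_\tau\Phi|\leq C/\Re\tau$. This follows from \eqref{eq:koebe} when $|\tau-\tau'|\geq\Re\tau/2$, and then for all $\tau'$ by the maximum principle. Moreover $\Im\Phi(1,\kappa_2)$ is bounded, because $\Gamma(1)-y_*$ has a nonzero limit and $\Re\kappa_2>1$. Therefore
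\[
-\Im\kappa-\arg c=\Im\Phi(\kappa,\kappa_2)+O(1)=O(\log|\kappa|).
\]
So $\arg c$ is unbounded. The curve $c(t)$ crosses both the positive and the negative real axis at times arbitrarily close to $1$.

\smallskip\noindent\emph{Step 4: a positive crossing forces $m=2$.}
Take $t$ with $c$ real, positive and large. Integrating \eqref{eq:koebe} along $[\kappa,\kappa+c]$ gives
\[
|y_*|\leq c(1+c)^M|\Gamma'(\kappa)|,\qquad|\Gamma'(\kappa_2)|\geq(1+c)^{-M}|\Gamma'(\kappa)|.
\]
Let $\varrho=c^{-2M-3}$ and $|z|\leq\varrho$. The point $R(\Gamma(\kappa+z))=y_*e^{-z}$ lies within $2\varrho|y_*|<|\Gamma'(\kappa_2)|/4$ of $y_*$. So it belongs to $\Gamma(B(\kappa_2,1))$. Its image under $R$ then has modulus at most
\[
e^{1-c}|y_*|<\varrho|\Gamma'(\kappa)|/8.
\]
Thus $R^2$ maps $\Gamma(B(\kappa,\varrho))$ into $\Gamma(B(\kappa,\varrho/2))$. This disk contains $v$, so $v$ is attracted to a fixed point of $R^2$. Hence $m=2$.

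\smallskip\noindent\emph{Step 5: a negative crossing excludes $m=2$.}
When $m=2$ we have $\tau_{i+2}=\tau_i$. So \eqref{eq:shadow} gives
\[
e^{-\Re\kappa_2}\leq C|y_i|\leq C'|\Gamma'(\kappa)|=C'e^{-\Re\kappa}/|\mu|.
\]
It follows that $\Re c\to+\infty$, which contradicts Step 3.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Since $m=1$, formulas \eqref{eq:mult} and \eqref{eq:log} give $\log\rho=-\tau_1+O(\log|\tau_1|)$, which tends to $\infty$. If $k=0$, then $p=m=1$.
\end{proof}

\begin{proof}[Proof of Theorems B and C]
By Theorem \ref{thm:FK}(c), every point of $\partial\Omega\subset\chat$ has the form $\varphi(w_*)$, where $w_*$ is purely imaginary or $\infty$. Approach $w_*$ along a horizontal ray. The multiplier converges along the corresponding internal ray.

If $\varphi(w_*)$ is a virtual cycle parameter, Proposition \ref{prop:path} gives $w_*=\infty$. So it is the virtual center, and it is not the limit of an internal ray as $|\rho|\to1$. The remaining assertions of Theorem B are Theorem \ref{thm:FK}(d).

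If the slice is regular at infinity and $\Omega$ is unbounded, choose $w_*$ with $\varphi(w_*)=\infty$. Proposition \ref{prop:path} with $k=0$ gives $p=1$. This proves Theorem C.
\end{proof}

\section{Examples. Proof of Theorem D.}\label{sec:ex}

\begin{example}[Two asymptotic values]\label{ex:two}
For $0<|\rho_0|<1$ consider the slice of \cite[Example 1(b)]{FK},
\[
f_\la(z)=\frac{e^z-e^{-z}}{e^z/\la+(2/\rho_0-1/\la)e^{-z}},\qquad\la\in\C\setminus\{0,\rho_0/2\}.
\]
The origin is fixed with multiplier $\rho_0$, and $v=\la$. The family is holomorphic in $1/\la$ at $\la=\infty$, with limit $\rho_0(e^{2z}-1)/2$. By Theorem C, all its simply connected shell components of period greater than one are bounded.
\end{example}

\begin{example}[Three singular values]\label{ex:three}
Let $F$ be any meromorphic function with exactly three singular values: critical values $0$ and $1$, and an asymptotic value $\infty$ which is not a critical value. After an affine change of the variable, $0$ and $1$ are fixed critical points. The maps
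\[
f_\la=\frac{\la F}{F+\la-1},\qquad\la\in\C\setminus\{0,1\},
\]
have $v=\la$ and tend to $F$ as $\la\to\infty$. So Theorem C applies, whatever the growth of $F$.
\end{example}

\begin{example}[The role of the normalization]\label{ex:norm}
In Example \ref{ex:two} let $\la_0$ be a parameter for which $v$ is a pole. By \cite[Theorem B]{ABF}, it is the virtual center of a shell component of period two. Use $\la'=1/(\la-\la_0)$ as the parameter, and conjugate $f_\la$ by the translation that takes $\la$ to $\la'$. The result is again a dynamically natural slice, now with $v=\la'$, and the component has its virtual center at infinity. So the boundedness conjecture is false for a trivial reason if arbitrary normalizations are allowed. Some hypothesis on the normalization is needed in Theorem A(c).
\end{example}

In the last example no change of normalization removes the degeneration. It was suggested by obstructed pinching for rational maps \cite{Mak,Tan}, but the proof is a direct computation.

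\begin{proof}[Proof of Theorem D]
Let
\[
F(z)=\frac{(e^z-2)^3}{(e^z+1)^2(e^z-8)}=1+\frac{27e^z}{(e^z+1)^2(e^z-8)}.
\]
Its critical values are $0$ and $\infty$, and its only asymptotic value is the omitted value $1$. The point $c=\log2$ is a critical zero. At the poles $P_1=\log8$ and $P_2=\pi i$ we have
\[
F(P_1+x)=\frac1{3x}+\frac{31}{54}+O(x),\qquad F(P_2+x)=\frac3{x^2}+O(1/x).
\]
For $\alpha\neq0$ the map $f=t+\alpha F$ lies in $\pmf$. It has the critical value $t=f(c)$ and the asymptotic value $v=t+\alpha$. We consider the curve of parameters $(t,\alpha)$ for which $c$ has exact period three, so that $f^2(t)=c$.

Put $q=P_1-P_2$, $t=P_2+\epsilon^2$ and $\alpha=a\epsilon^4$. Then $f(t)=P_2+3a+O(\epsilon^2)$ is holomorphic in $(\epsilon^2,a)$ near $\epsilon=0$. The equation of the curve becomes
\[
\frac{c-t}{F(f(t))}=a\epsilon^4.
\]
Since $1/F$ has a simple zero at $P_1$, the implicit function theorem gives a holomorphic solution $a=q/3+O(\epsilon^2)$, with $f(t)=P_1+O(\epsilon^4)$. Let $\Lambda$ be the normalization of the irreducible component of the curve that contains this branch.

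For $x$ in a compact subset of $\C^*$ we have $f(P_1+\epsilon x)=t+\epsilon^2\xi$, where
\[
\xi=\frac{q\epsilon}{9x}+\frac{31q\epsilon^2}{162}+O(\epsilon^3).
\]
Also $f(t+\epsilon^2\xi)=f(t)+q(-2\xi+3\xi^2)+O(\epsilon^3)$. Therefore
\[
\frac{f^2(P_1+\epsilon x)-P_1}{\epsilon}=-\frac{2q^2}{9x}+\epsilon\Big(\frac{q^3}{27x^2}-\frac{31q^2}{81}\Big)+O(\epsilon^2).
\]
Let $x_0^2=-2q^2/9$. The right-hand side has a fixed point $x_0+O(\epsilon)$. It gives a cycle of $f$ of exact period two, with multiplier
\[
\rho=-1+\frac{\epsilon}{x_0}\Big(\frac q6-\frac{31q^2}{81}\Big)+O(\epsilon^2).
\]
The coefficient of $\epsilon$ is nonzero, because $q$ is not real. So the cycle is attracting for small $\epsilon$ on a suitable ray, and its multiplier is not constant. Since $t$ is periodic, the cycle attracts $v$. These parameters lie in a single shell component $\Omega$ of period two.

Conjugating so that the finite singular values are $0$ and $1$ turns $f$ into $F(t+\alpha z)$. As $\epsilon\to0$, this tends to the constant $\infty$. So no affine conjugates of these maps accumulate on a nonconstant map with the two singular values finite and distinct, and $\Omega$ is not relatively compact.

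Finally we show that $\Omega$ is simply connected. Any quasiconformal deformation of $f$ is affinely conjugate to a map $t+\alpha F$, since $F$ has only three singular values. So the surgery of \cite{FK} applies, and $\rho:\Omega\to\D^*$ is a covering. Suppose that $\Omega$ were a punctured disk. The family is anchored by $c$ and $c+2\pi i$. By Proposition \ref{prop:compact}, $t$ and $\alpha$ would extend holomorphically to the puncture, where $\alpha\neq0$ and $v$ is a pole. Then $f(v)$ would take every large value on $\Omega$, and in particular would be a pole for some parameter in $\Omega$. This is impossible.
\end{proof}

\begin{remark}
The same computation applies if the condition $f^2(t)=c$ is replaced by $f(t)=P_1$. Then $\alpha=(P_1-t)/F(t)$, and the parameter space is the $t$-plane minus a discrete set. The critical value is now persistently a prepole, so this is a slice only in a relaxed sense (compare \cite[Remark 4.7]{FK}). Components of period two accumulate at each of its parameter singularities $(2n+1)\pi i$.
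\end{remark}

\section{Appendix}

The following lemma moves the center of a quasiconformal parametrization of a disk. What matters in Section \ref{sec:dyn} is that the cost is additive, and linear in the hyperbolic distance moved.

\begin{lemma}[Moving the center]\label{lem:ext}
Let $V$ be a bounded quasidisk and let $u_0:\ov V\to\ov\D$ be a quasiconformal homeomorphism whose inverse is conformal on $B(0,2s)$. Put $z_0=u_0^{-1}(0)$. Let $z_1\in V$, and let $\zeta:V\to\D$ be a Riemann map with $\zeta(z_1)=0$. Then there is a quasiconformal homeomorphism $u:\ov V\to\ov\D$ which equals $u_0$ on $\partial V$, equals a rotation of $\zeta$ where $|\zeta|\leq e^{-2\pi}$, and satisfies
\[
\int_V\|Du\|^2\leq C_s\Big(1+\int_V\|Du_0\|^2+d_V(z_0,z_1)\Big).
\]
The constant $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Write $I=\int_V\|Du_0\|^2$ and $d=d_V(z_0,z_1)$. Let $\zeta_0$ be a Riemann map with $\zeta_0(z_0)=0$. The function $b_0=\arg(u_0/\zeta_0)$ has a continuous single-valued branch on $\ov V$. We first bound its Dirichlet integral.

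On $V_s=u_0^{-1}(B(0,s))$ the integral is bounded by an absolute constant, by Koebe's theorem applied to $\zeta_0\circ u_0^{-1}$. On $V\setminus V_s$ the Dirichlet integral of $\arg u_0$ is at most $I/s^2$. Let $\varrho=\sup_{V_s}|\zeta_0|$. Since $\arg u_0$ increases by $2\pi$ around every circle $|\zeta_0|=\mathrm{const}>\varrho$, we have $2\pi\log(1/\varrho)\leq I/s^2$. By Koebe's theorem, $\zeta_0(V_s)$ contains a disk about $0$ of radius comparable to $\varrho$. So the Dirichlet integral of $\arg\zeta_0$ on $V\setminus V_s$ is at most $C+I/s^2$. Altogether,
\[
\int_V|\nabla b_0|^2\leq C_s(1+I).
\]

Put $a=\zeta_0(z_1)$. On $\partial V$ we have $\arg(\zeta_0/\zeta)=2\arg(1-\bar a\zeta_0)+\mathrm{const}$. The right-hand side has Dirichlet integral $4\pi\log\frac1{1-|a|^2}\leq4\pi d$ over $V$.

Now write the boundary map $u_0\circ\zeta^{-1}$ as $e^{ix}\mapsto e^{i\theta(x)}$, where $\theta(x)=x+\sum_n\theta_ne^{inx}$. We have shown that $\theta(x)-x$ has an extension to the disk with Dirichlet integral at most $C_s(1+I+d)$. By the Dirichlet principle,
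\[
\sum_n|n||\theta_n|^2\leq C_s(1+I+d).
\]

The map $\theta$ is quasisymmetric, so its Beurling--Ahlfors extension \cite{BA}
\[
G(x+iy)=\frac1{2y}\int_{x-y}^{x+y}\theta+\frac iy\Big(\int_x^{x+y}\theta-\int_{x-y}^x\theta\Big)
\]
is a quasiconformal homeomorphism of the upper half-plane. Explicitly,
\[
G(x+iy)=x+iy+\sum_n\theta_ne^{inx}\nu(ny),\qquad\nu(y)=\frac{\sin y-2(1-\cos y)}{y}.
\]
Both $\nu$ and $\nu'$ lie in $L^2(\mathbb R)$. By Parseval's identity, the Dirichlet integral of $G$ over $[0,2\pi]\times(0,2\pi)$ is at most $C(1+\sum_n|n||\theta_n|^2)$.

Since $\nu(2\pi n)=0$ for $n\neq0$, on the line $y=2\pi$ the map $G$ is the real translation by $\theta_0$. Redefine $G$ to be this translation for $y\geq2\pi$. Then $u=e^{iG(x+iy)}$, where $\zeta=e^{i(x+iy)}$, has all the required properties.
\end{proof}

\end{document}
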